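\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{An exact dimension law for chameleon attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attractor reconstructed from a multiscale signal can change with the range of frequencies that is retained. Such chameleon attractors have been reported in turbulence, but no law for their dimension has been established. Here we prove one for smooth chaotic maps and flows whose scales are separated by linear filters. For every ergodic hyperbolic measure of positive entropy, every filter with a meromorphic transfer function (causal or not) and a prevalent observable, the local dimension of the delay reconstruction exists almost everywhere. It is an explicit function of the poles of the filter, the Lyapunov exponents and the partial dimensions. The formula identifies the intrinsic frequency below which the dimension changes, and it contains a prediction made by Badii et al.\ in 1988 as a special case. We also prove that a filter with a stopband makes the dimension equal to the embedding dimension, however low-dimensional the chaos is. The results concern the limit of small radii and do not cover the adaptive empirical mode decomposition.
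\end{abstract}

\begin{highlights}
\item The scale-dependent dimension of a filtered chaotic signal is computed exactly, without uniform hyperbolicity
\item The intrinsic timescale is set by the fastest Lyapunov exponent that carries entropy
\item With band-limited filters, deterministic chaos has the dimension and persistence of noise
\end{highlights}

\end{frontmatter}

\section{Introduction}

Turbulent signals contain many interacting timescales, and the geometry inferred from them depends on which of these are kept. Alberti et al.\ \cite{Alberti21} studied this dependence in a von K\'arm\'an flow. They split a delay-embedded signal into empirical modes and, for each cutoff frequency $f$, estimated a local dimension $D(t,f)$ and an inverse persistence $\theta(t,f)$ by extreme value theory \cite{Lucarini16}. In the asymmetric state both quantities changed around an intrinsic timescale, and the authors named the resulting object a chameleon attractor. Similar behavior was then found in Lorenz-63 systems, and it was suggested that other decompositions, such as wavelets, could be used as well \cite{Alberti22}. These findings are numerical. They do not say what function of $f$ the dimension is, what fixes the timescale, or how much depends on the decomposition.

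One route to these questions is the theory of filtered chaotic signals. Badii et al.\ \cite{Badii88} observed that a recursive filter adds a Lyapunov exponent to the system, and they predicted the resulting increase in dimension from the Kaplan--Yorke conjecture. Acausal filters were proposed as a remedy \cite{Mitschke90}. Filters of finite length are known to preserve dimensions for typical observables \cite{Broomhead92,Sauer97}; see \cite{Baranski24} for local dimensions of delay maps. For infinite memory, the exact results that we know of concern causal recursions driven by particular uniformly hyperbolic or expanding models. These are toral automorphisms \cite{Kaplan84}, baker's maps \cite{Groger13} and solenoidal skew products \cite{Ren22}, most recently with linear fibers of any dimension \cite{Galli26}.

A second route is smooth ergodic theory, which needs no special model. Ledrappier and Young \cite{LY85} showed that an invariant measure has a partial dimension along each Lyapunov direction. Barreira, Pesin and Schmeling \cite{BPS99} showed that, for a hyperbolic measure, these add up to the local dimension. This theory describes the unfiltered attractor. It does not tell how the partial dimensions are redistributed by a filter, which in general is not a smooth change of coordinates.

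In this work we join the two routes. The dynamics and the filter are arbitrary and fixed, and only the observable is taken to be typical. If the transfer function is meromorphic, we prove that the reconstruction in $\mathbb R^m$ has dimension
\[
D=\min\{m,\ d+J^-+J^+\},
\]
where $d$ is the dimension of the unfiltered attractor. The explicit increments $J^-$ and $J^+$ couple the filter's memory of the past to the stable directions, and its memory of the future to the unstable ones. The Kaplan--Yorke conjecture is not assumed. If instead the filter has a stopband, we prove that $D=m$. We use linear filters in place of empirical modes, and we analyze no data.

\section{Systems and filters}

Let $M$ be a closed smooth manifold embedded in a Euclidean space, $T$ a $C^2$ diffeomorphism of $M$, and $\mu$ an ergodic invariant probability with entropy $h>0$. We write $x_k=T^kx$ and fix $L\ge1$ such that $T^{\pm1}$ are $e^L$-Lipschitz. The system is called \emph{hyperbolic} in either of two cases. In the first, no Lyapunov exponent vanishes, and we put $\gamma_0=0$. In the second, $T$ is the time-$\Delta t$ map of the $\mu$-preserving flow of a $C^2$ vector field, the zero exponent is simple, and we put $\gamma_0=1$. Hyperbolicity need not be uniform, and $\mu$ need not be a Sinai--Ruelle--Bowen (SRB) measure.

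Let $\lambda_i$ be the distinct non-zero exponents per time step. For $\lambda_i>0$, consider the strong unstable leaves associated with the exponents $\ge\lambda_i$. Let $\xi^i$ be a measurable partition subordinate to them, with atoms bounded in their leaves, and let $\mu^i_z$ be its conditional measures. By \cite[Section 7]{LY85} there are \emph{partial dimensions} $\gamma_i$, between $0$ and the multiplicity of $\lambda_i$, with the following properties. For almost every (a.e.) $z$, the local dimension of $\mu_z^i$ at $z$ is $\sum_{\lambda_j\ge\lambda_i}\gamma_j$, and
\begin{equation}\label{eq:LY}
\lim_{\rho\to0}\liminf_{\ell\to\infty}-\frac1\ell\log\mu^i_z\{z':\mathrm{dist}^i(z_k,z'_k)<\rho,\ 0\le k<\ell\}
=h_i:=\sum_{\lambda_j\ge\lambda_i}\gamma_j\lambda_j ,
\end{equation}
where $\mathrm{dist}^i$ is the distance in the leaf. The same holds for $T^{-1}$, and
\[
\sum_{\lambda_i>0}\gamma_i\lambda_i=\sum_{\lambda_i<0}\gamma_i|\lambda_i|=h .
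\]
We put $d^\pm=\sum_{\pm\lambda_i>0}\gamma_i$ and $d=d^-+\gamma_0+d^+$.

A \emph{filter} is a non-zero, real, summable sequence $(g_k)_{k\in\mathbb Z}$, with transfer function $H(z)=\sum_kg_kz^k$ on $|z|=1$. We treat two classes.

The filter is \emph{meromorphic} if $H$ extends meromorphically to $\mathbb C\setminus\{0\}$ with no pole on the unit circle. List the poles with multiplicity. Those outside the circle have moduli $e^{\alpha_1}\le e^{\alpha_2}\le\cdots$, and those inside have moduli $e^{-\beta_1}\ge e^{-\beta_2}\ge\cdots$. We call $\alpha_j$ the \emph{past rates} and $\beta_j$ the \emph{future rates}. Either list may be empty or infinite. This class contains all stable recursive filters, their forward--backward versions, and Gaussian and Morlet kernels.

The filter has a \emph{stopband} if $H$ vanishes on an arc of the circle and $\sum_k|k|^\kappa|g_k|<\infty$ for some $\kappa>0$. The second condition holds whenever $H$ is Lipschitz, so raised-cosine and Meyer filters are included. The discontinuous ideal filter is not.

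\section{Methods}

\subsection{Attractor reconstruction}

Given an observable $\varphi\in C^r(M)$, with $1\le r<\infty$, an embedding dimension $m$ and an integer lag $\Delta\ge1$, define
\[
\Theta(x)=\sum_kg_k\,\varphi(x_{-k}),\qquad
\Phi(x)=\big(\Theta(x),\Theta(x_{-\Delta}),\dots,\Theta(x_{-(m-1)\Delta})\big).
\]
For a meromorphic filter we assume that distinct poles have distinct $\Delta$-th powers. This is automatic if $\Delta=1$ or if the poles are positive. The reconstructed attractor is the measure $\nu=\Phi_*\mu$, and its \emph{local dimension} is
\[
D(x)=\lim_{\rho\to0}\frac{\log\nu(B(\Phi(x),\rho))}{\log\rho}.
\]
This is the quantity that the extreme value method aims to estimate \cite{Lucarini16,delAmo24}. Let $q_k$ be the limit, as $\rho\to0$, of the probability that a state in this ball first returns to it after $k$ steps. The \emph{inverse persistence} is $\theta(x)=1-\sum_{k\ge1}q_k$ \cite{Keller09}.

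Some observables, such as constants, must be excluded. Fix an integer $\sigma>r+\dim M$. Let $\omega$ be the random series with independent standard Gaussian coefficients in an orthonormal basis of Laplace eigenfunctions of the Sobolev space $W^{\sigma,2}(M)$. Almost surely $\omega\in C^r(M)$. A property holds for \emph{typical} $\varphi$ if, for every $\varphi_0\in C^r(M)$, it holds almost surely for $\varphi_0+\omega$. Such a property is prevalent in the sense of \cite{HSY92}.

\subsection{Scale decomposition}

For $w=(w_0,\dots,w_{m-1})\in\mathbb R^m$ put $P_w(z)=\sum_jw_jz^j$. Then
\[
\langle w,\Phi(x)\rangle=\sum_kc_k(w)\varphi(x_{-k}),\qquad
\sum_kc_k(w)z^k=P_w(z^\Delta)H(z).
\]
We write $c_k(w)=\langle w,v_k\rangle$. Since $P_w(z^\Delta)H(z)\not\equiv0$ for $w\ne0$, compactness of the unit sphere gives $k_0$ and $C$ such that
\begin{equation}\label{eq:central}
\max_{|k|\le k_0}|c_k(w)|\ge|w|/C .
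\end{equation}
The next two lemmas describe $c_k(w)$ for large $k$.

For a meromorphic filter, attach to the $(i+1)$-th copy of a pole $\zeta$ the functional $w\mapsto P_w^{(i)}(\zeta^\Delta)$. Denote by $\pi_j$ the functional that corresponds to $\alpha_j$. Take at most $m$ of these functionals, from poles on either side of the circle, including with each derivative all the lower ones at the same node. By Hermite interpolation they are linearly independent over $\mathbb C$.

\begin{lemma}\label{lem:mero}
Let the filter be meromorphic, and let $A>0$ not be a past rate. There are constants $C,q$ and vectors $\mathbf e_j\in\mathbb R^m$ such that, for $k\ge1$,
\begin{equation}\label{eq:modes}
v_k=\sum_{\alpha_j<A}b_{k,j}\mathbf e_j+O(e^{-Ak}),\qquad |b_{k,j}|\le Ck^qe^{-\alpha_jk},
\end{equation}
and, for $a>q$ and $\alpha_j<A$,
\begin{equation}\label{eq:jets}
e^{-\alpha_ja}|\pi_j(w)|\le Ca^q\Big(\max_{a-q<k\le a}|c_k(w)|+e^{-Aa}|w|\Big).
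\end{equation}
The same holds for negative times, with the future rates.
\end{lemma}

\begin{proof}
Move the contour in Cauchy's formula to $|z|=e^A$. This gives
\[
c_k(w)=\sum_{1<|\zeta|<e^A}p_{\zeta,w}(k)\,\zeta^{-k}+O(e^{-Ak}|w|),
\]
where $p_{\zeta,w}$ is a polynomial, linear in $w$, of degree less than the order $q_\zeta$ of the pole. Taking real and imaginary parts for conjugate poles gives \eqref{eq:modes}.

Let $q=\sum q_\zeta$. The values of the exponential sum at $k=a-q+1,\dots,a$ determine the polynomials $l\mapsto\zeta^{-a}p_{\zeta,w}(a+l)$ through an invertible confluent Vandermonde matrix that does not depend on $a$. Hence the coefficients of $p_{\zeta,w}$ are at most $|\zeta|^a$ times the right side of \eqref{eq:jets}. These coefficients determine the principal part of $P_w(z^\Delta)H(z)$ at $\zeta$. They therefore determine, linearly, the derivatives of $P_w$ of order less than $q_\zeta$ at $\zeta^\Delta$. For negative times, move the contour inwards.
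\end{proof}

A filter with a stopband has no positive decay rate. The following statement is a variant of Beurling's gap theorem \cite[Chapter VII]{Koosis88}. We prove it because we need uniformity in $w$.

\begin{lemma}\label{lem:gap}
Let the filter have a stopband, and let $0<\eta<1$. For all large integers $\tau$ and all unit vectors $w$,
\[
\sum_{(1-\eta)\tau\le k\le\tau}|c_k(w)|\ge e^{-\eta\tau}.
\]
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $\tau\to\infty$ with unit vectors $w_\tau\to w$. Write $c_k=c_k(w_\tau)$ and $G(z)=\sum_{k\le\tau}c_kz^k$. Let $I$ be a maximal open arc on which $H$ vanishes, and let $N=\lfloor(1-\eta/2)\tau\rfloor$. Define
\[
F(z)=z^{-N}G(z)\quad(|z|\ge1),\qquad F(z)=-z^{-N}\sum_{k>\tau}c_kz^k\quad(|z|\le1).
\]
The two expressions agree on $I$, so $F$ is holomorphic across $I$. By the assumed smallness of the middle coefficients,
\[
|F(e^{\rho+i\vartheta})|\le Ce^{-\eta\tau|\rho|/2}\qquad(|\rho|\le1),
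\]
with $C$ independent of $\tau$. For $\vartheta\in I$ let $R(\vartheta)=\min\{1,\mathrm{dist}(\vartheta,\partial I)\}$. The sub-mean inequality on the circle of radius $R(\vartheta)$ in the variable $\rho+i\vartheta$ gives
\[
\log|G(e^{i\vartheta})|\le\log C-\eta\tau R(\vartheta)/\pi .
\]
On the rest of the unit circle, $|G|\le C$.

The function $z^{-\tau}G$ is bounded and holomorphic in $|z|>1$. Let $\vartheta_0$ lie within distance $a$ of an endpoint of $I$, and let $0<\rho\le a$, with $a$ small. At a point of $I$ at distance $y\ge a$ from this endpoint, the Poisson kernel of $e^{\rho+i\vartheta_0}$ is at least a constant times $\rho/y^2$. With $a_0=\min\{1,|I|/2\}$ and an absolute constant $c>0$, Poisson's inequality yields
\[
\log|G(e^{\rho+i\vartheta_0})|\le\log C+\tau\rho-c\,\eta\tau\rho\log(a_0/a).
\]
Fix $a$ so that $c\,\eta\log(a_0/a)\ge2$, and take $\rho=K/\tau$. Dominated convergence as $\tau\to\infty$ gives
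\[
|P_w(e^{i\Delta\vartheta_0})H(e^{i\vartheta_0})|\le Ce^{-K}
\]
for every $K>0$. Thus $H$ vanishes near the endpoint, which contradicts the maximality of $I$.
\end{proof}

\subsection{Dynamical system metrics}

We now compute the mass of the states that are close to $x$ and also follow its orbit for prescribed times in the past and the future. Three conventions are used from here on. First, $C$ denotes constants independent of the resolution parameter $n$. Second, a \emph{good set} $\Gamma$ is a compact set, of measure as close to $1$ as we wish, on which the finitely many a.e.\ estimates in use hold uniformly for large $n$; it exists by Egorov's theorem. Third, we use the following consequence of the ergodic theorem. If $\mu(\Lambda)>0$ and $K,\delta>0$, then for large $n$ a.e.\ orbit visits $\Lambda$ in every subinterval of $[-Kn,Kn]$ of length $\delta n$.

\begin{lemma}\label{lem:count}
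Let $B_\varrho$ denote the closed balls of a continuous pseudometric $\varrho$ on $M$, let $\Gamma$ be a Borel set, and let $\varsigma>0$.
\begin{enumerate}
\item[(a)] The points $x\in\Gamma$ with $\mu(\Gamma\cap B_\varrho(x,2))<\varsigma\mu(B_\varrho(x,1))$ have measure at most $\varsigma$.
\item[(b)] If $R$ sets of $\varrho$-diameter at most $1$ cover $\Gamma$, the points $x\in\Gamma$ with $\mu(B_\varrho(x,1))<\varsigma/R$ have measure at most $\varsigma$.
\item[(c)] If $\mu(B_\varrho(x,1))\ge\varsigma$ on $\Gamma$, then at most $1/\varsigma$ balls of radius $2$ centered in $\Gamma$ cover $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (c), take a maximal subset of the points in question with mutual distances greater than $2$. Its unit balls are disjoint, and its balls of radius $2$ cover those points. Summing over the subset gives both claims. For (b), each covering set that contains such a point has measure less than $\varsigma/R$.
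\end{proof}

We apply (a) and (b) with $\varsigma$ exponentially small in $n$. By the Borel--Cantelli lemma, a.e.\ point is then exceptional for only finitely many $n$.

For $0\le u\le1$, $s,t\ge0$ and $\eps>0$, the \emph{cell} $\cell(x;u,s,t)$ is the unit ball at $x$ of the metric
\[
\varrho(x,x')=\max\Big\{e^{un}|x-x'|,\ e^{\eps n}\max_{-sn\le k\le tn}|x_k-x'_k|\Big\}.
\]
We write $2\cell$, $3\cell$, and so on for the concentric larger balls. A constant factor in the radius is absorbed by a bounded shift of $n$, so it does not affect exponential rates.

We use Lyapunov charts \cite{BP07}. For small $\delta>0$ and a.e.\ $x$, the chart at $x_k$ has inverse radius and distortion at most $C(x)e^{\delta|k|}$. In these charts $T$ is a block-diagonal linear map plus an error with Lipschitz constant at most $\delta$. The block of an exponent $\lambda$ multiplies norms by a factor between $e^{\lambda-\delta}$ and $e^{\lambda+\delta}$. We use the maximum of the block norms, put $\lambda_*=\min|\lambda_i|$, and always take $\delta$ much smaller than $\eps$.

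\begin{lemma}\label{lem:chart}
Fix $\eps,t>0$ and $S\ge4/\lambda_*$. For a.e.\ $x$ and large $n$ the following hold, as do their analogues for $T^{-1}$.
\begin{enumerate}
\item[(a)] If $x'\in2\cell(x;1,0,t)$, then $|x_k-x'_k|\le e^{\eps n}e^{k/t-n}$ for $0\le k\le tn$.
\item[(b)] If $p,p'\in2\cell(x;0,0,S)$ and the chart norm of $p-p'$ is attained in an unstable block, then $|p-p'|\le e^{-3n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits stay in the charts. Let $y_k$ be their difference in chart coordinates.

For (a), choose $\lambda=1/t+O(\delta)$ whose distance from every exponent is at least a large multiple of $\delta$. If $|y_k|$ is attained in a block with exponent above $\lambda$, then $|y_{k+1}|>e^\lambda|y_k|$. Otherwise $|y_k|<e^\lambda|y_{k-1}|$. So $e^{-\lambda k}|y_k|$ has no interior maximum. At both ends of the time interval it is at most $e^{-n+O(\delta)n}$, which gives (a).

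For (b), the unstable blocks remain dominant by induction, and $|y_k|\ge e^{k\lambda_*/2}|y_0|$. Taking $k=\lfloor Sn\rfloor$ gives $|y_0|\le Ce^{-2n}$.
\end{proof}

\begin{proposition}\label{prop:cell}
Let the system be hyperbolic, and put
\[
\Psi(u,s,t)=\gamma_0u+\sum_{\lambda_i<0}\gamma_i\max\{u,s|\lambda_i|\}+\sum_{\lambda_i>0}\gamma_i\max\{u,t\lambda_i\}.
\]
Let $\underline I$ and $\overline I$ be the limits as $\eps\to0$ of the lower and upper limits in $n$ of $-\frac1n\log\mu(\cell(x;u,s,t))$. Then $\underline I=\overline I=\Psi(u,s,t)$ for a.e.\ $x$. For $u=0$ hyperbolicity is not needed.
\end{proposition}

\begin{proof}
\emph{Step 1: $u=0$.} The theorems of Brin and Katok \cite{BK83} and of Ben Ovadia and Rodriguez Hertz \cite{BORH23} state that $\underline I(0,0,t)=\overline I(0,0,t)=th$ a.e. Choose a set of positive measure on which these estimates are uniform. Move the base point to a visit to this set within $\delta n$ steps of time $-sn$, just before it for one inequality and just after it for the other. By invariance of $\mu$, both rates equal $(s+t)h=\Psi(0,s,t)$. From now on $u>0$.

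\emph{Step 2: increments.} We claim that, for $I=\underline I$ and for $I=\overline I$,
\begin{equation}\label{eq:incr}
I(u,s,t')\ge I(u,s,t)+(t'-t)h_i\qquad\text{if }\lambda_i>0,\ \ t'>t\ge u/\lambda_i .
\end{equation}
We may assume $h_i>0$. Fix a small $\eps$ and then $\delta\ll\eps$. There is a set $\Lambda$ of positive measure such that, for $z\in\Lambda$, large $n$ and $\ell\le t'n$,
\begin{gather}
|z_{-k}-z'_{-k}|\le Ce^{-k(\lambda_i-\delta)}\qquad(z'\in\xi^i(z),\ k\ge0),\label{eq:contr}\\
\mu^i_z\{z':|z_k-z'_k|\le4e^{-\eps n},\ 0\le k\le\ell\}\le Ce^{-\ell(h_i-\delta)}.\label{eq:leaf}
\end{gather}
The first line is the contraction along strong leaves. The second follows from \eqref{eq:LY}. Indeed, local leaves are graphs in the charts, so by induction on $k$ the Euclidean bound keeps the leaf distance below $e^{-\eps n+O(\delta)n}$.

Put $\eta=2\eps/\lambda_i$. Every point $x'$ of a good set $\Gamma$ visits $\Lambda$ at some time $b\in[(t+\eta)n,(t+\eta+\delta)n]$. Suppose also that $x'\in2\cell(x;u,s,t')$. By \eqref{eq:contr}, the whole atom $T^{-b}\xi^i(x'_b)$ lies in $\cell(x';u,s,t)$, and hence in $3\cell(x;u,s,t)$. By \eqref{eq:leaf}, the part of this atom inside $2\cell(x;u,s,t')$ has conditional mass at most $Ce^{-(t'n-b)(h_i-\delta)}$. Integrating over atoms and summing over $b$, we obtain
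\[
\mu(\Gamma\cap2\cell(x;u,s,t'))\le Cn\,e^{-n(t'-t-\eta-\delta)(h_i-\delta)}\,\mu(3\cell(x;u,s,t)).
\]
Lemma~\ref{lem:count}(a) replaces the left side by $e^{-\delta n}\mu(\cell(x;u,s,t'))$. Letting $\delta$ and $\eps$ tend to $0$ proves \eqref{eq:incr}.

The slopes of $\Psi$ in $t$ are $0$ and then these same $h_i$. Therefore $I-\Psi$ is non-decreasing in $t$. By time reversal it is non-decreasing in $s$.

\emph{Step 3: long cells.} Let $S\ge4/\lambda_*$ and $\eta>0$. For small $\eps$, Step 1 and Lemma~\ref{lem:count}(c) cover a good set by at most $e^{n(2Sh+\eta)}$ sets $2\cell(z;0,S,S)$ centered in it. Cut each of them into $Ce^{\gamma_0un}$ pieces according to the neutral chart coordinate, if there is one. By Lemma~\ref{lem:chart}(b), in both time directions, the pieces can be taken of diameter at most $e^{-un}$. Lemma~\ref{lem:count}(b) now gives
\[
\overline I(u,S,S)\le2Sh+\gamma_0u=\Psi(u,S,S).
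\]

\emph{Step 4: balls.} We need $\underline I(u,0,0)\ge ud$, that is, lower local dimension at least $d$ for $\mu$. If $\gamma_0=0$ this is the theorem of \cite{BPS99}. For flows we adapt the counting argument of \cite{BPS99,BORH23}.

Cover a good set $\Gamma$ by at most $e^{n(Sh+\eta)}$ future cells $U_j=2\cell(z^j;0,0,S)$ with $z^j\in\Gamma$. By Lusin's theorem we may assume that the Oseledets splitting is continuous on $\Gamma$. Let $N^+(y)$ count the $U_j$ that meet $B(y,e^{-n})$.

Suppose that $y,y'\in\Gamma$ lie in one atom of the full unstable partition, and that $U_j$ contains points $p\in B(y,e^{-n})$ and $p'\in B(y',e^{-n})$. Then $y$, $y'$ and $z^j$ are $O(e^{-\eps n})$ apart, so $y-y'$ is nearly parallel to the unstable space at $z^j$. If $|y-y'|$ exceeded a large multiple of $e^{-n}$, then $p-p'$ would contradict Lemma~\ref{lem:chart}(b). So, within each atom, $U_j$ is counted only on a set of diameter $Ce^{-n}$. The conditional measures have dimension $d^+$, and hence
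\[
\int_\Gamma N^+\,d\mu\le e^{n(Sh-d^++2\eta)}.
\]
By Markov's inequality and the Borel--Cantelli lemma, $N^+(y)\le e^{n(Sh-d^++3\eta)}$ for a.e.\ $y\in\Gamma$ and large $n$. The same holds for the number $N^-$ of past cells, with $d^-$.

The set $\Gamma\cap B(y,e^{-n})$ is a union of at most $N^+N^-$ sets $E$, each inside one future cell and one past cell. The vector field does not vanish at a.e.\ $y$. Thus $E$ has at least $e^{n-\eps n}/C$ disjoint translates under the flow, all inside $5\cell(p;0,S,S)$ for any $p\in E$. By Step 1 this last set has mass at most $e^{-n(2Sh-\eta)}$. Consequently
\[
\mu(\Gamma\cap B(y,e^{-n}))\le Ce^{-n(d-7\eta-\eps)},
\]
and the Lebesgue density theorem gives the claim.

\emph{Step 5: conclusion.} For $S\ge\max\{s,t,4/\lambda_*\}$, Steps 2--4 give
\[
0\le(\underline I-\Psi)(u,0,0)\le(\underline I-\Psi)(u,s,t)\le(\overline I-\Psi)(u,s,t)\le(\overline I-\Psi)(u,S,S)\le0 .\qedhere
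\]
\end{proof}

Cells grow as $\eps$ decreases. Rounding $(u,s,t)$ down to a fine finite grid therefore shows that, for fixed $\eps$ and $K$, a.e.\ $x$ and large $n$,
\begin{equation}\label{eq:unif}
\mu(\cell(x;u,s,t))\le e^{-n(\Psi(u,s,t)-\eps)}\qquad\text{for all }u\in[0,1],\ s,t\in[0,K].
\end{equation}

\subsection{Sensitivity to the observable}

The filter adds contributions from all times, and these could cancel. We exclude this by perturbing the observable near a single point of the orbit. This is possible because orbits return slowly, a consequence of positive entropy that goes back to \cite{OW93,STV02}.

\begin{lemma}\label{lem:rec}
There is $c_0>0$ such that, for a.e.\ $x$, all $K,\eps>0$ and large $n$,
\[
|x_k-x_{k+l}|>4e^{-\eps n}\qquad\text{whenever }|k|\le Kn,\ \ 0<|l|\le e^{c_0\eps n}.
\]
\end{lemma}

\begin{proof}
Partition $M$ by a cubic grid, fine enough for the partition to have entropy $h'>0$. On average over translations of the grid, the $e^{-j}$-neighborhood of its walls has mass $O(e^{-j})$. We can thus choose the grid so that $j$ times this mass is summable. Then, for a.e.\ $z$ and large $j$, the points $z_0,\dots,z_{j-1}$ avoid that neighborhood. Every point within $e^{-(L+1)j}$ of $z$ then has the same first $j$ symbols as $z$.

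By the Ornstein--Weiss theorem \cite{OW93}, the logarithm of the first return time of these $j$ symbols is $jh'+o(j)$. Applying this also to $T^{-1}$, we get $|z-z_l|\ge|l|^{-p}/C(z)$ for all $l\ne0$, with $p=2(L+1)/h'$. Each time $|k|\le Kn$ is within $\eps n/(4L)$ of a visit to a fixed set on which $C(z)$ is bounded. Hence $|x_k-x_{k+l}|\ge e^{-\eps n/4}|l|^{-p}/C$, and $c_0=1/(2p)$ works.
\end{proof}

For two states $x,x'$ put $d_k=|x_{-k}-x'_{-k}|$. Let $\Sigma$ be the covariance matrix of the Gaussian vector $\Phi(x)-\Phi(x')$ when $\varphi=\varphi_0+\omega$.

\begin{lemma}\label{lem:var}
Let $x$ and $x'$ satisfy the estimate of Lemma~\ref{lem:rec} at resolution $n$. If $|k|\le Kn$ and $d_k\le e^{-\eps n}$, then
\begin{equation}\label{eq:var}
\langle w,\Sigma w\rangle^{1/2}\ge\frac{e^{-\sigma\eps n}}{C}\Big(|c_k(w)|\,d_k-4e^{-\eps n}\!\!\sum_{|l-k|>e^{c_0\eps n}}\!\!|c_l(w)|\Big).
\end{equation}
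\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, for every smooth $\psi\neq0$ the left side is at least
\[
\Big|\sum_lc_l(w)\big[\psi(x_{-l})-\psi(x'_{-l})\big]\Big|\Big/\|\psi\|_{W^{\sigma,2}} .
\]
Let $\mathbf n$ be the unit vector from $x_{-k}$ to $x'_{-k}$. Take for $\psi(y)$ the function $\langle y-x_{-k},\mathbf n\rangle$, multiplied by a smooth cutoff that equals $1$ within distance $e^{-\eps n}$ of $x_{-k}$ and vanishes beyond $2e^{-\eps n}$. Then $|\psi|\le2e^{-\eps n}$ and $\|\psi\|_{W^{\sigma,2}}\le Ce^{\sigma\eps n}$. The term $l=k$ has modulus $|c_k(w)|d_k$. The terms with $0<|l-k|\le e^{c_0\eps n}$ vanish by Lemma~\ref{lem:rec}.
\end{proof}

Finally, a Gaussian vector $Z$ with covariance $\Sigma$ and any mean satisfies $\mathbb E\,e^{-|Z|^2/2\rho^2}\le\det(\mathrm{Id}+\Sigma/\rho^2)^{-1/2}$. Therefore
\begin{equation}\label{eq:ball}
\mathbb P\big(|\Phi(x)-\Phi(x')|\le2e^{-n}\big)\le e^{2}\,e^{-mn}\det(\Sigma+e^{-2n}\mathrm{Id})^{-1/2}.
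\end{equation}

\section{Results}

With $y^+=\max\{y,0\}$, define
\begin{align}
J^-&=\min_{s>0}\Big[\sum_{\lambda_i<0}\gamma_i(s|\lambda_i|-1)^++\sum_j(1-s\alpha_j)^+\Big],\label{eq:Jm}\\
J^+&=\min_{t>0}\Big[\sum_{\lambda_i>0}\gamma_i(t\lambda_i-1)^++\sum_j(1-t\beta_j)^+\Big].\label{eq:Jp}
\end{align}
The minima exist, because each bracket is continuous, is non-increasing near $0$, and tends to infinity with its argument. In \eqref{eq:Jm}, the first sum is the extra information needed to follow the orbit for $sn$ steps into the past. The second is the information that then remains unresolved in the filter.

\begin{theorem}\label{thm:law}
Let the system be hyperbolic and the filter meromorphic. For typical $\varphi$ and $\mu$-a.e.\ $x$, the local dimension exists and
\begin{equation}\label{eq:law}
D(x)=\min\{m,\ d+J^-+J^+\}.
\end{equation}
For every $\varphi\in C^1(M)$, the right side bounds the upper local dimension a.e.
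\end{theorem}

\begin{theorem}\label{thm:stop}
Let the filter have a stopband. For every system with $h>0$, hyperbolic or not, and every $m$, we have $D(x)=m$ for typical $\varphi$ and $\mu$-a.e.\ $x$.
\end{theorem}

In the proofs, the constants in $O(\eps)$ do not depend on $\eps$, and $n$ is large in terms of $\eps$.

\begin{proof}[Proof of the upper bounds]
Every probability on $\mathbb R^m$ has upper local dimension at most $m$ a.e. It remains to prove the bound $d+J^-+J^+$ in Theorem~\ref{thm:law}. Let $s,t$ attain the minima in \eqref{eq:Jm} and \eqref{eq:Jp}, and let $\eta>0$. For small $\eps$, Proposition~\ref{prop:cell} and Lemma~\ref{lem:count}(c) cover a good set $\Gamma$ by at most $e^{n(\Psi(1,s,t)+\eta)}$ sets $2\cell(x;1,s,t)$ with $x\in\Gamma$.

For $x'$ in such a set, Lemma~\ref{lem:chart}(a) gives $d_k\le e^{\eps n}\min\{1,e^{k/s-n}\}$ for all $k\ge0$. Hence, for fixed $\alpha>0$ and $q$,
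\begin{equation}\label{eq:sum}
\sum_{k\ge0}(1+k)^qe^{-\alpha k}d_k\le e^{2\eps n}\max\{e^{-n},e^{-\alpha sn}\}.
\end{equation}
The same holds for $k<0$, with $t$ in place of $s$. Insert \eqref{eq:modes}, with $A>\max\{1/s,1/t\}$, into
\[
\Phi(x)-\Phi(x')=\sum_kv_k\big[\varphi(x_{-k})-\varphi(x'_{-k})\big].
\]
Up to factors $e^{O(\eps)n}$, the image of the cell lies in the sum of a ball of radius $e^{-n}$ and of segments of lengths $e^{-\alpha_jsn}$ and $e^{-\beta_jtn}$. It is therefore covered by
\[
\exp n\Big[\sum_j(1-s\alpha_j)^++\sum_j(1-t\beta_j)^++O(\eps)\Big]
\]
sets of diameter $e^{-n}$. In total, $e^{n(d+J^-+J^++\eta+O(\eps))}$ such sets cover $\Phi(\Gamma)$. Lemma~\ref{lem:count}(b) with $\varrho=e^n|\Phi(x)-\Phi(x')|$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds]
As in the projection theorems of \cite{Sauer97,HK97}, we average over the observable. Let $D_*$ be the asserted dimension, $K=(m+1)/h$ and $u_0=(2L+1)\eps$. Take a good set $\Gamma$ for Lemma~\ref{lem:rec} and for \eqref{eq:unif}. For Theorem~\ref{thm:stop}, only the case $u=0$ of \eqref{eq:unif} is used. For $x\in\Gamma$ put
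\[
Y_n(x)=\mu\{x'\in\Gamma:|x-x'|\le e^{-u_0n},\ |\Phi(x)-\Phi(x')|\le2e^{-n}\}.
\]
It suffices to prove that
\begin{equation}\label{eq:EY}
\mathbb E\,Y_n(x)\le e^{-n(D_*-O(\eps))}.
\end{equation}
Indeed, by Markov's inequality, the Borel--Cantelli lemma and Fubini's theorem, almost surely $Y_n(x)\le e^{-n(D_*-O(\eps))}$ for a.e.\ $x\in\Gamma$ and large $n$. Cut $\Gamma$ into $e^{O(\eps)n}$ pieces of diameter at most $e^{-u_0n}$. Apply Lemma~\ref{lem:count}(a) to each piece, with $\varrho=e^n|\Phi(x)-\Phi(x')|$ and with $\varsigma$ equal to $e^{-\eps n}$ divided by the number of pieces. This gives $\nu(B(\Phi(x),e^{-n}))\le e^{O(\eps)n}Y_n(x)$ for a.e.\ $x\in\Gamma$ and large $n$. We then let $\mu(\Gamma)\to1$ and $\eps\to0$ along sequences.

To prove \eqref{eq:EY}, take $x'\in\Gamma$ with $|x-x'|\le e^{-u_0n}$. Let $a,b$ be the largest integers not exceeding $Kn$ such that $d_k\le e^{-\eps n}$ for $-b\le k\le a$. The Lipschitz bound gives $a,b\ge2\eps n-1$. By \eqref{eq:unif}, the points with $a$ or $b$ equal to $\lfloor Kn\rfloor$ have total mass at most $2e^{-mn}$, so we discard them. For the others $d_{a+1}>e^{-\eps n}$, and therefore
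\begin{equation}\label{eq:sep}
d_k\ge e^{-\eps n-L(a+1-k)}\qquad(k\le a).
\end{equation}
The analogous bound holds near $k=-b$.

\emph{Filters with a stopband.} Choose $0<\delta<\eps$ with $(L+1)\delta<\kappa c_0\eps$. By Lemma~\ref{lem:gap} with $\tau=a$ and $\eta=\delta/K$, for each $w$ some $k\in[a-\delta n,a]$ has $|c_k(w)|\ge e^{-\delta n}|w|/(Cn)$. By \eqref{eq:sep}, the first term in the bracket of \eqref{eq:var} is at least
\[
e^{-\eps n-(L+1)\delta n}|w|/(Cn).
\]
The second is at most $Ce^{-\eps n-\kappa c_0\eps n}|w|$, which is negligible in comparison. Thus $\Sigma\ge e^{-O(\eps)n}\mathrm{Id}$, and \eqref{eq:ball} gives \eqref{eq:EY} with $D_*=m$.

\emph{Meromorphic filters.} Let $u\le1$ be the largest multiple of $1/n$ with $|x-x'|\le e^{-un}$, and put $s=a/n$, $t=b/n$. Then $x'\in\cell(x;u,s,t)$, and there are $O(n^3)$ possible triples $(u,s,t)$. Write
\[
Q(w)=\langle w,\Sigma w\rangle+e^{-2n}|w|^2 .
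\]
The coefficients $c_l$ now decay exponentially, so the tail in \eqref{eq:var} is less than $e^{-2n}|w|$. Hence $Q(w)^{1/2}\ge e^{-O(\eps)n}|c_k(w)|d_k$ for $-b\le k\le a$. We deduce that
\begin{equation}\label{eq:Q}
Q(w)^{1/2}\ge e^{-O(\eps)n}e^{-un}|w|,\qquad
Q(w)^{1/2}\ge e^{-O(\eps)n}e^{-\alpha_jsn}|\pi_j(w)|\quad(j\le m).
\end{equation}
The first bound is immediate if $u=1$. If $u<1$ it follows from \eqref{eq:central}, since then $d_k\ge e^{-un}/C$ for $|k|\le k_0$. The second follows from \eqref{eq:sep} and \eqref{eq:jets}, with $A$ larger than $1/\eps$ and than the first $m$ rates. The future poles give the same bound with $\beta_jt$.

Consider the list of all the numbers $\alpha_js$ and $\beta_jt$, together with infinitely many copies of $u$. Let $E_1\le\dots\le E_{m+1}$ be its $m+1$ smallest entries, taking the copies of each pole in the order of their derivatives. The pole functionals belonging to $E_1,\dots,E_m$ are independent. They can be completed to a basis by coordinate functionals, to which the first bound in \eqref{eq:Q} applies. Only finitely many bases arise in this way. Extending $Q$ to a Hermitian form on $\mathbb C^m$ and using this basis, we get
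\[
\det(\Sigma+e^{-2n}\mathrm{Id})^{1/2}\ge e^{-n(E_1+\dots+E_m+O(\eps))}.
\]
By \eqref{eq:unif} and \eqref{eq:ball}, the triple $(u,s,t)$ contributes at most $e^{-n(X-O(\eps))}$ to $\mathbb E\,Y_n(x)$, where
\[
X=\Psi(u,s,t)+\sum_{j\le m}(1-E_j).
\]
Put $u'=E_{m+1}\in(0,u]$. Every entry below $u'$ is among $E_1,\dots,E_m$, and $\Psi$ is non-decreasing in $u$. Therefore
\begin{align*}
X&\ge\Psi(u',s,t)+m(1-u')+\sum_j(u'-\alpha_js)^++\sum_j(u'-\beta_jt)^+\\
&\ge(1-u')\,m+u'\,(d+J^-+J^+)\ \ge\ D_* .
\end{align*}
The second inequality is \eqref{eq:Jm} and \eqref{eq:Jp} evaluated at $s/u'$ and $t/u'$. Summing over the triples proves \eqref{eq:EY}.
\end{proof}

The second metric is trivial in the same limit, as is expected at typical points \cite{Caby20}.

\begin{proposition}\label{prop:theta}
For every filter, typical $\varphi$ and $\mu$-a.e.\ $x$, we have $\theta(x)=1$.
\end{proposition}

\begin{proof}
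Fix $k\ge1$. Almost every $x$ is non-periodic, and then
\[
\Theta(x_k)-\Theta(x)=\sum_l(g_{l+k}-g_l)\varphi(x_{-l})
\]
is the integral of $\varphi$ against a non-zero measure. It is thus a non-degenerate Gaussian variable, so almost surely $\Phi(x_k)\ne\Phi(x)$ a.e. Let $\nu_\delta$ be the image under $\Phi$ of the restriction of $\mu$ to $\{|\Phi(x_k)-\Phi(x)|\le\delta\}$. By the differentiation theorem for measures, the upper limit defining $q_k$ is at most $d\nu_\delta/d\nu$ a.e. The integral of this density tends to $0$ with $\delta$, so $q_k=0$ a.e.
\end{proof}

We now let the cutoff frequency vary. Consider meromorphic filters with rates $\alpha_j=2\pi f\Delta t\,\hat\alpha_j$ and $\beta_j=2\pi f\Delta t\,\hat\beta_j$, where $\hat\alpha_j,\hat\beta_j$ are fixed by the shape of the filter and $\Delta t=1$ for maps. Write $D_\infty(f)=d+J^-+J^+$. For typical $\varphi$, Theorem~\ref{thm:law} gives $D=\min\{m,D_\infty(f)\}$ simultaneously at any countable set of cutoffs, and at all times along a.e.\ orbit. Let $\chi^-$ and $\chi^+$ be the largest $|\lambda_i|$ with $\gamma_i>0$ among the negative and the positive exponents, respectively.

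\begin{corollary}\label{cor:cut}
Suppose that the filter has at least one pole, and put
\begin{equation}\label{eq:fstar}
f_*=\frac1{2\pi\Delta t}\max\Big\{\frac{\chi^-}{\hat\alpha_1},\frac{\chi^+}{\hat\beta_1}\Big\},
\end{equation}
omitting a term if there are no poles on that side. Then $D_\infty(f)=d$ for $f\ge f_*$, while $D_\infty$ is strictly decreasing and larger than $d$ for $f<f_*$.
\end{corollary}

\begin{proof}
We have $J^-=0$ exactly when some $s$ satisfies $1/\alpha_1\le s\le1/\chi^-$. Suppose that $J^->0$, with minimizer $s$, and raise $f$ to $f'$. If the second sum in \eqref{eq:Jm} is positive, it strictly decreases at the same $s$. Otherwise, replacing $s$ by $sf/f'$ keeps it zero and strictly decreases the first sum. The same argument applies to $J^+$.
\end{proof}

Thus $1/f_*$ is an intrinsic timescale. It depends only on the Lyapunov exponents that carry entropy and on a shape constant of the filter. The zeros of $H$ play no role, so high-pass and low-pass filters with the same poles give the same dimension.

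As an example, take the high-pass cascade $H_1(z)=[(1-z)/(1-e^{-\alpha}z)]^p$ with $\alpha=2\pi f\Delta t$, applied forwards and backwards, so that $H(z)=H_1(z)H_1(1/z)$. If $p\alpha\ge h$, both brackets are non-increasing up to $1/\alpha$ and non-decreasing afterwards. Hence
\begin{equation}\label{eq:cascade}
D_\infty=\gamma_0+\sum_{\lambda_i\neq0}\gamma_i\max\Big\{1,\frac{|\lambda_i|}{2\pi f\Delta t}\Big\}.
\end{equation}
This curve has a kink at each Lyapunov frequency with $\gamma_i>0$. Below all of them it equals $\gamma_0+h/(\pi f\Delta t)$, as long as $p\alpha\ge h$. In particular, acausal filtering does not in general avoid the increase in dimension.

Equation \eqref{eq:cascade} is also a sharp ceiling for nonlinear decompositions. Suppose that a map $\Phi$ satisfies $|\Phi(x)-\Phi(x')|\le C\sum_ke^{-\alpha|k|}d_k$. By \eqref{eq:sum} with $s=t=1/\alpha$, it sends each cell into a set of diameter $e^{-n+O(\eps)n}$. The proof of the upper bound then shows that its upper local dimension is at most $\Psi(1,1/\alpha,1/\alpha)$, which is the right side of \eqref{eq:cascade}.

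For a causal filter $J^+=0$, and the identity $\sum_{\lambda_i<0}\gamma_i|\lambda_i|=h$ gives
\[
D_\infty=d^++\gamma_0+\min_{s>0}\Big[sh+\sum_{\lambda_i<0}\gamma_i(1-s|\lambda_i|)^++\sum_j(1-s\alpha_j)^+\Big].
\]
The minimum is the dimension obtained by spending the entropy $h$ on the weakest contraction rates first, with weight $\gamma_i$ for $|\lambda_i|$ and weight $1$ for each $\alpha_j$. This is the Kaplan--Yorke rule with partial dimensions in place of multiplicities. It proves the prediction of \cite{Badii88} whenever the unfiltered measure has the partial dimensions that the Kaplan--Yorke rule prescribes, and it replaces that prediction otherwise. The first case includes every SRB measure of positive entropy of a surface diffeomorphism or a three-dimensional flow. There, with stable exponent $-\chi$ and a single past rate $\alpha$,
\[
D_\infty=1+\gamma_0+\frac h\chi+\Big(1-\frac\alpha\chi\Big)^+\min\Big\{1,\frac h\alpha\Big\}.
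\]

\section{Conclusions}

We have proved that chameleon behavior occurs in every smooth hyperbolic chaotic system, in the sense of Section 2, when a typical observable is passed through filters with poles and the embedding dimension exceeds $d$. The dimension is given by \eqref{eq:law} and the intrinsic timescale by \eqref{eq:fstar}. The choice of decomposition is decisive. For the same signal and the same cutoff, a Morlet kernel has no poles and gives $\min\{m,d\}$, a recursive filter gives the scale-dependent law, and a Meyer filter gives $m$.

These results also bear on the interpretation of the measurements in \cite{Alberti21}, where $m=3$. The values $D\approx3$ and $\theta\approx1$ found at all scales in the symmetric state are those of noise. By Theorem~\ref{thm:stop} and Proposition~\ref{prop:theta}, they are also those of any chaotic system seen through band-limited filters, so these two values alone do not establish randomness. In the asymmetric state, the reported dimension varies in time and decreases at low cutoffs, and $\theta$ falls well below $1$. None of this can happen in the limit studied here for the families of Corollary~\ref{cor:cut}. Such features must come from something outside our hypotheses, such as finite thresholds, noise, or the adaptive choice of the modes. We have not treated the empirical mode decomposition itself, which is nonlinear and can depend discontinuously on the data, nor the convergence of finite-sample estimators. Extending the law in these two directions remains open.

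\end{document}
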